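# The Feedback Capacity Region of Retrocorrectable and Scrambled Quantum Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study quantum channels whose random state is revealed to the receiver, who may send unlimited classical feedback. Three families are considered: the retrocorrectable channel of Bennett, Devetak, Shor and Smolin, the random phase coupling channel of Smith and Smolin, and a scrambled erasure channel that delivers $k$ of $k+m$ qubits after a random Clifford unitary. The main result is the trade-off region for bits, qubits and entanglement. For the scrambled erasure channel with $k\ge 2400$ the region is exact, and the feedback-assisted quantum and classical capacities are $k^2/(k+m)$ and $2k^2/(2k+m)$. For the other two families (with power-of-two dimensions for the first) it is determined to within $0.61$ bits. This answers the question of Bennett et al. on whether their rates $\frac12\log d$ and $\frac23\log d$ can be beaten: to leading order they cannot.

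The technical contributions are a) an entropy ratio inequality obtained from statistically equivalent virtual outputs, b) a converse that gives message information a larger weight than entanglement, and c) a stability version of the qubit uncertainty relation with quantum memory, which closes the last gap.

## 1 Introduction

Feedback does not increase the capacity of a classical memoryless channel. Over a quantum channel it can, because it helps the two parties build entanglement, which they can spend in later channel uses. We write $C$ and $Q$ for the unassisted classical and quantum capacities, $C_B$ and $Q_B$ for the capacities with free backward classical communication, and $Q_2$ for the quantum capacity with free two-way classical communication.

Most exact results on $C_B$ concern channels for which feedback is useless. These include entanglement-breaking channels [1], the erasure and pure-loss channels [2], and flagged mixtures of noiseless and entanglement-breaking channels [3]. Reference [4] introduced retrocorrectable channels to show that feedback can be useful. For a $d$-dimensional data input, it gave protocols with asymptotic rates $\frac12\log d$ qubits and $\frac23\log d$ bits per use, and left open whether other protocols do better. It also conjectured that $Q_B<Q_2$ and $C_B<Q_2$ for the qubit member of the family. Reference [5] obtained the rate $\frac23\log d$ for a simpler channel with $C\le2$, which made the separation between $C$ and $C_B$ unconditional.

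The converse side is less developed. For the erasure channel, [6] proved that $Q_B<Q_2$, but its bounds on $Q_B$ do not meet. For $C_B$, there are upper bounds based on output entropy [2], semidefinite programming [7] and, most recently, entanglement of formation [3]. The arguments of [2] and [3] track the sum of the message information and the entanglement held by the parties. The channels of [4, 5] can create $\log d$ ebits in one use, so these arguments cannot give a bound below $\log d$. We know of no channel with $C<C_B$ for which $C_B$ has been determined, and none with $Q<Q_B<Q_2$ for which $Q_B$ has been determined.

This raises three questions: a) are the protocols of [4, 5] optimal, b) at what rate is entanglement exchanged for bits and qubits, and c) can a feedback capacity be found exactly when feedback helps?

In this paper, we answer these questions for three families of channels. In each, the sender can learn the channel state only after her input has been sent. The actual output is therefore statistically equivalent to several virtual outputs. Turning such an equivalence into a ratio of entropies is a technique from classical channels with delayed state information at the transmitter; see [8] and [9, Lemma 1]. Here the virtual outputs are algebras of Weyl operators, and we compare them using strong subadditivity for algebras [10]. We then insert the resulting ratio as a weight in the accounting of [2, 3].

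The contributions are as follows. a) We give inner and outer bounds on the full trade-off region, differing by less than $0.61$ bits. b) We deduce that the protocols of [4, 5] are optimal to leading order, and we prove both conjectures of [4] on the qubit channel. c) We remove the gap entirely for the scrambled erasure channel with $k\ge2400$.

## 2 System Model

Logarithms are in base 2, and $H$ denotes von Neumann entropy. Conditioning on a classical variable means averaging over it. On a $D$-dimensional system, $\mathsf X$ and $\mathsf Z$ are the shift and clock operators, with $\mathsf{ZX}=e^{2\pi i/D}\mathsf{XZ}$.

In each use, the channel draws a state $S$ independently of everything else. It then applies an instrument with Kraus operators $\{K_{S,j}\}_j$ to the input $X$. The receiver, Bob, obtains $S$ and the quantum output $Y$. The outcome $J$ is revealed to nobody. We put $k=\log\dim Y$, and let $m$ be the logarithm of the number of values of $J$. The three families are:

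- *Scrambled erasure channel* $\mathcal S_{k,m}$, with $k,m\ge1$. The input consists of $k+m$ qubits, and $S=U$ is a uniformly random Clifford unitary. Bob receives the first $k$ qubits, so $K_{S,j}=(I\otimes\langle j|)U$.
- *Retrocorrectable channel* $\mathcal R_{c,d}$ [4], with $c=2^m$ and $d=2^k$. The input consists of a $d$-dimensional data system and a $c$-dimensional control system. The state is a Haar random basis $\{|b_j\rangle\}$ of the control, together with independent Haar unitaries $V_j$ on the data. Here $K_{S,j}=V_j\otimes\langle b_j|$.
- *Random phase coupling channel* $\mathcal P_d$ [5], with any $d\ge2$ and $k=m=\log d$. Independent Haar unitaries $U_1,U_2$ act on two $d$-dimensional inputs. A controlled phase gate follows, and the second system is discarded. Again $K_{S,j}=V_j\otimes\langle b_j|$, now with $V_j=\mathsf Z^jU_1$ and $\langle b_j|=\langle j|U_2$.

A protocol uses the channel $n$ times. The sender, Alice, holds a uniform message $W$ of $nr_c$ bits and a system that is maximally entangled with a reference $R$ of $nr_q$ qubits. The parties initially share $e_{\rm in}$ ebits. Between channel uses they may perform arbitrary local operations on finite-dimensional memories, and Bob may send arbitrary classical messages to Alice. There is no forward side channel.

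At the end, Bob outputs $\hat W$ and a system $\hat B$, and the parties output registers $K_A,K_B$ of $e_{\rm out}$ qubits each. In the ideal final state, $\hat W=W$, and both $R\hat B$ and $K_AK_B$ are maximally entangled. The error $\epsilon_n$ is the normalized trace distance from this state.

A triple $(r_c,r_q,r_e)$ with $r_c,r_q\ge0$ is achievable if there are protocols with $\epsilon_n\to0$, $e_{\rm in},e_{\rm out}=O(n)$ and $(e_{\rm out}-e_{\rm in})/n\to r_e$. The feedback capacity region $\mathcal C$ is the closure of the set of achievable triples. The capacities $C_B$ and $Q_B$ are the suprema of $r_c$ and $r_q$ over protocols with $e_{\rm in}=0$.

## 3 Main Result and Discussion

Let $\mathcal C(\delta)$ be the set of triples with $r_c,r_q\ge0$ that satisfy

$$r_c+2r_q\le 2k, \tag{1}$$

$$r_e+\Big(1+\frac mk\Big)r_q+\Big(1+\frac m{2k}\Big)r_c\le k+\delta. \tag{2}$$

Define $\delta_c=\log c-\big(\tfrac12+\tfrac13+\dots+\tfrac1c\big)\log e$. Then $\delta_2<0.279$, and $\delta_c<0.61$ for every $c$.

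**Theorem 1.** *For each of the three families, $\mathcal C(0)\subseteq\mathcal C\subseteq\mathcal C(\delta)$, where*

$$\delta=\begin{cases}0&\text{for }\mathcal S_{k,m}\text{ with }k\ge2400,\\ \log(1+2^{-k})&\text{for }\mathcal S_{k,m}\text{ with }k<2400,\\ \delta_c&\text{for }\mathcal R_{c,d},\\ \delta_d&\text{for }\mathcal P_d.\end{cases}\tag{3}$$

*The points of $\mathcal C(0)$ with $r_e\ge0$ require no initial entanglement.*

Section 4 presents three constituent schemes, and Section 5 combines them to prove achievability. The converse is in Section 6. The following remarks describe the consequences of the theorem.

#### Remark 1. [Feedback capacities]

Setting $r_e=0$ gives

$$\frac{k^2}{k+m}\le Q_B\le\frac{k(k+\delta)}{k+m},\qquad \frac{2k^2}{2k+m}\le C_B\le\frac{2k(k+\delta)}{2k+m}. \tag{4}$$

By comparison, $Q_2=k$ for all three families. Scheme $S_1$ below together with teleportation achieves this rate, and the output dimension bounds it from above.

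#### Remark 2. [Optimality of the known protocols]

For $\mathcal P_d$ and $\mathcal R_{d,d}$, (4) becomes

$$\tfrac12\log d\le Q_B<\tfrac12\log d+0.31,\qquad \tfrac23\log d\le C_B<\tfrac23\log d+0.41.$$

Reference [4] takes $c$ of order $d\log^3d$. In that regime, (4) gives $Q_B=(\frac12+o(1))\log d$ and $C_B=(\frac23+o(1))\log d$.

#### Remark 3. [The qubit retrocorrectable channel]

For $\mathcal R_{2,2}$, we obtain $Q_B<0.640$ and $C_B<0.853$, whereas $Q_2=1$. These are the separations conjectured in notes e and k of [4, Section 5].

#### Remark 4. [An exactly solvable channel]

Appendix E shows that $C(\mathcal S_{k,k})\le1$. Hence, for $k\ge2400$, the channel $\mathcal S_{k,k}$ has

$$Q\le C\le1,\qquad Q_B=\frac k2,\qquad C_B=\frac{2k}3,\qquad Q_2=k.$$

For general $m$ and $k\ge2400$, let $p=m/(k+m)$ be the erased fraction. Then $Q_B$ is exactly $(1-p)^2$ per input qubit. This is the rate of the dense coding protocol of [6] for the ordinary erasure channel.

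#### Remark 5. [Synergy between channels]

Let $k\ge2400$. By (4), both $\mathcal S_{k,k^3}$ and $\mathcal S_{k^3,k^7}$ have $Q_B<1/k$ and $C_B<2/k$. Used together, they have $Q_B\ge k$. The second channel supplies $k^3$ ebits per use through scheme $S_1$, and the first spends them through scheme $S_2$.

#### Remark 6. [What remains open]

We do not remove the additive gap for $\mathcal R_{c,d}$ and $\mathcal P_d$, and we have not optimized the threshold $2400$. The converse is a weak converse. It does not determine $Q_B$ for the ordinary erasure channel, whose input is not scrambled.

## 4 Constituent Schemes

The schemes in Table 1 are known. For $\mathcal R_{c,d}$ and $\mathcal P_d$, they are those of [4, 5].

| Scheme | Purpose | $(r_c,r_q,r_e)$ |
|---|---|---|
| $S_1$ | generate entanglement | $(0,0,k)$ |
| $S_2$ | send qubits | $(0,k,-m)$ |
| $S_3$ | send bits | $(2k,0,-k-m)$ |

*Table 1: Constituent schemes.*

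### 4.1 Scheme $S_1$

Alice inputs halves of maximally entangled states, and Bob feeds back $S$.

For $\mathcal S_{k,m}$, Alice applies the complex conjugate $\bar U$ to her halves. Her first $k$ qubits are then maximally entangled with $Y$.

For the other two channels, she measures the partner of the control in the basis $\{|\bar b_j\rangle\}$, which reveals $J$. She then applies $\bar V_J$ to the partner of the data. If the feedback must be discrete, a sufficiently fine quantization of $S$ makes the error arbitrarily small.

### 4.2 Scheme $S_2$

For $\mathcal R_{c,d}$ and $\mathcal P_d$, Alice places her half of $m$ shared ebits in the control, and her quantum message in the data. Bob measures his half in the basis $\{|\bar b_j\rangle\}$, learns $J$, and inverts $V_J$.

For $\mathcal S_{k,m}$, we use the father protocol [11]. Fix a pure input state with reference $R'$. That protocol sends $\frac12I(R';\text{output})$ qubits per use and consumes $\frac12I(R';\text{environment})$ ebits per use. For a maximally entangled input, these two mutual informations are $2k$ and $2m$.

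### 4.3 Scheme $S_3$

We run $S_2$ and use its $k$ qubits for superdense coding. This sends $2k$ bits and consumes $k$ further ebits.

## 5 Achievability

Let $(r_c,r_q,r_e)\in\mathcal C(0)$. We use $S_2$ for a fraction $r_q/k$ of the time and $S_3$ for a fraction $r_c/(2k)$. By (1), these fractions add up to at most one. We use $S_1$ for the remaining time. The net entanglement rate is

$$k\Big(1-\frac{r_q}k-\frac{r_c}{2k}\Big)-\frac{m\,r_q}{k}-\frac{(k+m)\,r_c}{2k}=k-\Big(1+\frac mk\Big)r_q-\Big(1+\frac m{2k}\Big)r_c .$$

By (2), this is at least $r_e$. When $r_e\ge0$, running $S_1$ first supplies the entanglement that the other two schemes consume. This proves the inner bound.

## 6 Proof of the Converse

### 6.1 Virtual Outputs and Associated Lemmas

Consider a register $X'$ of $D$-dimensional systems. Its Weyl operators are the tensor products of operators $\mathsf X^a\mathsf Z^b$. Up to phases, they form an abelian group. For a subgroup $L$, let $\mathcal E_L$ be the channel that averages over conjugations by the Weyl operators commuting with all of $L$. This channel keeps the Weyl components that lie in $L$ and deletes the others. Hence $\mathcal E_L\mathcal E_{L'}=\mathcal E_{L\cap L'}$.

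For a state $\omega$ on $X'T$, define the entropy deficit

$$f(L)=\log\dim X'+H(\omega_T)-H(\mathcal E_L\omega).$$

It vanishes on the trivial subgroup. Suppose that $L$ consists of all Weyl operators on a subsystem $X_1$ and all $\mathsf Z$-type operators on a subsystem $X_2$. If $J_2$ is the outcome of measuring $X_2$ in the standard basis, then

$$f(L)=\log\dim(X_1X_2)-H(X_1J_2|T). \tag{5}$$

We write $L+L'$ for the subgroup generated by $L$ and $L'$. The next lemma is a case of strong subadditivity for algebras [10].

**Lemma 1.** *The function $f$ is nondecreasing, and $f(L)+f(L')\le f(L+L')+f(L\cap L')$.*

A short proof is given in Appendix A.

When $\omega=\omega^S$ depends on the channel state, we put $F(L)=\mathbb E_S f(L)$. Let $G$ be a Clifford unitary, that is, a unitary that permutes the Weyl operators up to phases. The *statistical equivalence* property that we use is

$$G\omega^SG^\dagger\text{ has the same law as }\omega^S\quad\Longrightarrow\quad F(GLG^\dagger)=F(L). \tag{6}$$

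It holds because $f$ does not change when both the state and the subgroup are conjugated by $G$. If $L$ describes Bob's output, then $GLG^\dagger$ describes a virtual output with the same average deficit.

**Lemma 2.** *Let $T$ be any finite-dimensional system. Apply one of the three channels to a state $\rho_{XT}$ that does not depend on $S$. With $\delta$ as in (3),*

$$I(J;YT|S)\ \ge\ \frac m{2k}\big(k-H(Y|TS)\big)-\delta. \tag{7}$$

The cases with $\delta>0$ are proved in Appendix B. The case $\delta=0$ is proved in Appendix D, and relies on the following inequality.

**Lemma 3.** *Let $\rho$ be a state of a qubit $q$ and a finite-dimensional system $T$. Let $P_1,P_2,P_3$ denote the Pauli operators on $q$, and also the outcomes of measuring them. Put $f_0=1-H(q|T)$ and $f_i=1-H(P_i|T)$. Then*

$$\sum_{i=1}^3\big(1-H(P_i)\big)\ \le\ 1200\,\Big(3f_0-2\sum_{i=1}^3f_i\Big). \tag{8}$$

The right side is nonnegative by the uncertainty relation with quantum memory [12]. Lemma 3 says that it is small only if the qubit is close to maximally mixed. The proof is in Appendix C.

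### 6.2 Channel Enhancement

We enhance the system as follows.

- Right after each channel use, its state $S$ is appended to a transcript $M$ known to both parties.
- Alice keeps everything that she would have discarded. Her operations are then isometries controlled by $W$ and $M$.
- Each instrument of Bob is refined to have one Kraus operator per outcome, and the outcome is appended to $M$.

The enhanced system can simulate any original protocol. Let $A$ and $B$ be the current quantum systems of Alice and Bob. Let $\mathbf J$ be the list of hidden outcomes so far, which neither party sees. Given $(W,M,\mathbf J)$, the state of $ABR$ is pure.

We track the two quantities

$$\Gamma=I(WR;BM),\qquad \Lambda=H(BR|WM\mathbf J)=H(A|WM\mathbf J).$$

Initially, $\Gamma=0$ and $\Lambda=nr_q+e_{\rm in}$.

Alice's isometries change neither quantity. An instrument of Bob does not increase $\Gamma$, by data processing. It also decomposes Alice's state into an ensemble, so it does not increase $\Lambda$, by concavity of entropy. Thus only channel uses can increase $\Gamma$ or $\Lambda$.

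We use the continuity bound of [13]. If two states are within normalized trace distance $\epsilon$, their conditional entropies $H(A_1|A_2)$ differ by at most $2\epsilon\log\dim A_1+2$. The marginal of $WR$ is exactly uniform. Therefore, at the end of the protocol,

$$\Gamma\ge I(WR;\hat W\hat B)\ge n(r_c+2r_q)-2\epsilon_n n(r_c+r_q)-2. \tag{9}$$

In each final pure branch,

$$H(BR)=\tfrac12I(A;BR)\ge\tfrac12I(K_A;K_B)\ge-H(K_A|K_B).$$

We average over the branches, and use concavity of conditional entropy and the continuity bound. This gives

$$\Lambda\ge(1-2\epsilon_n)\,e_{\rm out}-2. \tag{10}$$

### 6.3 Proof of the $r_c+2r_q$ Bound

Consider one channel use. Let $B,M,\mathbf J$ have their values just before it. The new state $S$ is independent of all earlier variables. Hence $\Gamma$ increases by

$$\Delta\Gamma=I(WR;Y|BMS)\le2k. \tag{11}$$

Summing (11) over the $n$ uses and comparing with (9) gives (1).

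### 6.4 Proof of the Weighted Bound

For the same channel use, put $T=BR$ and $\Omega=(W,M,\mathbf J)$. Define

$$\phi=k-H(Y|TS\Omega).$$

The message information increases by

$$\Delta\Gamma=H(Y|BMS)-H(Y|BRWMS)\le k-H(Y|TS\Omega)=\phi, \tag{12}$$

where we used $H(Y|BMS)\le k$ and the fact that conditioning on $\mathbf J$ does not increase entropy. The entanglement changes by

$$\begin{aligned}\Delta\Lambda&=H(YT|JS\Omega)-H(T|\Omega)\\&=H(Y|TS\Omega)-I(J;YT|S\Omega)\\&\le k-\phi-\frac m{2k}\phi+\delta.\end{aligned}\tag{13}$$

The second line holds because the marginal of $T$ given $\Omega$ does not depend on $S$. The third line is Lemma 2, applied for each value of $\Omega$.

Let $\zeta=1+m/(2k)$. Adding $\zeta$ times (12) to (13), we get

$$\Delta\Lambda+\zeta\,\Delta\Gamma\le k+\delta.$$

We sum this over the $n$ uses, and insert the initial values together with (9) and (10):

$$e_{\rm out}+\zeta\,n(r_c+2r_q)\le nr_q+e_{\rm in}+n(k+\delta)+o(n).$$

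Since $2\zeta-1=1+m/k$, dividing by $n$ and letting $n\to\infty$ gives (2). This completes the proof of Theorem 1.

## 7 Conclusions

We characterized the feedback trade-off between bits, qubits and entanglement for three families of quantum channels whose state is known to the receiver. The characterization is exact for large scrambled erasure channels, and holds to within a constant for the retrocorrectable and random phase coupling channels. In each case, it suffices to generate entanglement with feedback and then spend it on entanglement-assisted coding.

The converse rests on one inequality. Any entropy deficit of the output, relative to the side information, forces a proportional amount of information about the hidden outcome. That information is subtracted from the entanglement gained in the same channel use.

## Appendix A: Proof of Lemma 1

For any state $\sigma$, we have $D(\sigma\|\mathcal E_L\sigma)=H(\mathcal E_L\sigma)-H(\sigma)\ge0$. Taking $\sigma=\mathcal E_{L'}\omega$ with $L\subseteq L'$ gives monotonicity.

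For general $L$ and $L'$, take $\sigma=\mathcal E_{L+L'}\omega$. Data processing under $\mathcal E_{L'}$ gives

$$f(L+L')-f(L)=D(\sigma\|\mathcal E_L\sigma)\ge D(\mathcal E_{L'}\omega\|\mathcal E_{L\cap L'}\omega)=f(L')-f(L\cap L').\qquad\blacksquare$$

## Appendix B: Proof of Lemma 2 for $\delta>0$

We prove the two inequalities

$$m-H(J|YTS)\ge\frac m{2k}\big(k-H(Y|TS)\big), \tag{14}$$

$$m-H(J|S)\le\delta. \tag{15}$$

Subtracting (15) from (14) gives (7).

### B.1 Proof of (14) for $\mathcal S_{k,m}$ and $\mathcal R_{c,d}$

Regard $J$ as $m$ qubits, and let

$$\omega^S_{YJT}=\sum_jK_{S,j}\,\rho\,K_{S,j}^\dagger\otimes|j\rangle\langle j|.$$

Let $y_1,\dots,y_{2k}$ be the operators $\mathsf Z$ and $\mathsf X$ on the individual qubits of $Y$. Let $z_1,\dots,z_m$ be the operators $\mathsf Z$ on the qubits of $J$. Put

$$L_t=\langle y_1,\dots,y_t\rangle,\qquad N_s=L_{2k}+\langle z_1,\dots,z_s\rangle.$$

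By (5), $F(N_0)=k-H(Y|TS)$ and $F(N_m)-F(N_0)=m-H(J|YTS)$.

Fix $1\le t\le 2k$ and $1\le s\le m$. Let $P$ be the Pauli operator on $Y$ that anticommutes with $y_t$ and commutes with the other generators. Let $G$ apply $P$ when the $s$th bit of $J$ equals one.

Conjugating $\omega^S$ by $G$ does not change its law. For $\mathcal S_{k,m}$, it replaces $U$ by $GU$. For $\mathcal R_{c,d}$, it replaces each $V_j$ by $P^{j_s}V_j$.

The gate $G$ maps $y_t$ to $y_tz_s$ and fixes the other generators. Thus, by (6), the virtual output $\tilde L=L_{t-1}+\langle y_tz_s\rangle$ satisfies $F(\tilde L)=F(L_t)$. Moreover, $\tilde L+N_{s-1}=N_s$ and $\tilde L\cap N_{s-1}=L_{t-1}$. Lemma 1 now gives

$$F(L_t)-F(L_{t-1})\le F(N_s)-F(N_{s-1}).$$

Summing over $t$ and $s$ yields $m\,F(N_0)\le2k\,\big(F(N_m)-F(N_0)\big)$, which is (14).

### B.2 Proof of (14) for $\mathcal P_d$

Let $\omega^S=(U_1\otimes U_2)\rho(U_1\otimes U_2)^\dagger$ be the state before the controlled phase gate. Let $N$ be the group of operators $\mathsf X^a\mathsf Z^b\otimes\mathsf Z^h$, with $a,b,h\in\mathbb Z_d$. Define the subgroups

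$$L_1=\{h=-a\},\qquad L_2=\{h=-b\},\qquad L_3=\{h=-a-b\}.$$

The controlled phase gate preserves $N$ and carries $L_1$ to the Weyl group of $Y$. Hence, by (5),

$$F(L_1)=k-H(Y|TS),\qquad F(N)-F(L_1)=m-H(J|YTS).$$

The pairs $(\mathsf Z,\mathsf X^{-1})$ and $(\mathsf X,\mathsf Z\mathsf X^{-1})$ satisfy the same commutation relation as $(\mathsf X,\mathsf Z)$. Up to phases, each is therefore the image of $(\mathsf X,\mathsf Z)$ under a Clifford unitary on the first system. These two unitaries carry $L_1$ to $L_2$ and to $L_3$, respectively. Since $U_1$ is Haar distributed, (6) gives $F(L_1)=F(L_2)=F(L_3)$.

The intersection $L_1\cap L_2\cap L_3$ is trivial. By Lemma 1,

$$F(L_1)+F(L_2)\le F(N)+F(L_1\cap L_2),\qquad F(L_1\cap L_2)+F(L_3)\le F(N).$$

Adding these gives $3F(L_1)\le2F(N)$, which is (14) with $m=k$.

### B.3 Proof of (15)

By concavity of entropy, we may assume that the measured system is in a pure state.

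For $\mathcal R_{c,d}$, each outcome probability has the Beta$(1,c-1)$ distribution. Hence $H(J|S)=(\frac12+\dots+\frac1c)\log e$, as in [14]. The same holds for $\mathcal P_d$ with $c=d$.

For $\mathcal S_{k,m}$, the Clifford group is a unitary 2-design [15]. The outcome probabilities $p_j$ therefore satisfy

$$\mathbb E\sum_jp_j^2=\frac{2^k+1}{2^{k+m}+1}\le2^{-m}(1+2^{-k}).$$

Jensen's inequality gives $H(J|S)\ge-\log\mathbb E\sum_jp_j^2\ge m-\log(1+2^{-k})$. $\blacksquare$

## Appendix C: Proof of Lemma 3

Throughout, $(i,j,l)$ is a permutation of $(1,2,3)$. Put

$$g_{il}=(f_0-f_i-f_l)\ln2,\qquad g=g_{12}+g_{13}+g_{23}=\Big(3f_0-2\sum_if_i\Big)\ln 2.$$

We introduce a quantity $\eta$ that dominates the bias of the qubit, and then bound $\eta$ by $g$.

### C.1 Estimators

Write $\rho=\frac12\big(I\otimes\tau+\sum_iP_i\otimes\xi_i\big)$, where $\tau=\rho_T$ and $-\tau\le\xi_i\le\tau$. By restricting $T$, we may assume that $\tau$ is invertible.

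Let $\kappa_i$ be the Hermitian solution of $\tau\kappa_i+\kappa_i\tau=2\xi_i$. This is the least-squares estimator of $P_i$ from $T$ [16]. It is a contraction, because

$$I\pm\kappa_i=2\int_0^\infty e^{-t\tau}(\tau\pm\xi_i)e^{-t\tau}dt\ge0.$$

Let $\psi$ purify $\rho$, and write $\langle\cdot\rangle$ for expectation in $\psi$. For every Hermitian $b$ on $T$,

$$\langle P_i\otimes b\rangle=\operatorname{Re}\langle\kappa_ib\rangle. \tag{16}$$

Put $x_i=P_i\otimes\kappa_i$. By (16), $\langle x_i\rangle=\langle x_i^2\rangle=:\lambda_i$ and $\langle x_i^3\rangle=\langle x_i^4\rangle$. Define

$$d_{ij}=(x_i-x_j)\psi,\qquad w_i=(x_i-x_i^2)\psi,\qquad \eta^2=\sum_{i<j}\|d_{ij}\|^2,\qquad \nu^2=\sum_i\|w_i\|^2.$$

Note that $\|w_i\|^2=\langle x_i^2-x_i^3\rangle$.

Let $\theta_i=\langle P_i\rangle$. By (16), $\theta_i=\langle\kappa_i\rangle=\langle P_ix_i\rangle$. Since $P_i$ anticommutes with $x_j$, we have $\operatorname{Re}\langle P_ix_j\rangle=0$. Thus $\theta_i=\operatorname{Re}\langle P_i\psi,d_{ij}\rangle$, and so $|\theta_i|\le\|d_{ij}\|$. Using $1-H(P_i)\le\theta_i^2$, we obtain

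$$\sum_i\big(1-H(P_i)\big)\le\eta^2. \tag{17}$$

### C.2 Proof that $\nu\le2\eta$

We have $x_ix_j+x_jx_i=P_l\otimes b$ for a Hermitian operator $b$, namely $b=\pm\sqrt{-1}\,[\kappa_i,\kappa_j]$. By (16),

$$\operatorname{Re}\big\langle(I-x_l)\psi,\ (x_ix_j+x_jx_i)\psi\big\rangle=0. \tag{18}$$

Next, $(I-x_l)\psi=(I-x_i)\psi+d_{il}$ and $x_ix_j\psi=x_i\psi-w_i-x_id_{ij}$. Also,

$$\big\langle(I-x_i)\psi,x_ix_j\psi\big\rangle=\|w_i\|^2-\langle w_i,d_{ij}\rangle,\qquad \operatorname{Re}\langle d_{il},x_i\psi\rangle=\tfrac12\big(\lambda_i-\lambda_l+\|d_{il}\|^2\big).$$

Combining these identities,

$$\operatorname{Re}\big\langle(I-x_l)\psi,x_ix_j\psi\big\rangle=\|w_i\|^2-\operatorname{Re}\langle w_i,d_{ij}+d_{il}\rangle+\tfrac12\big(\lambda_i-\lambda_l+\|d_{il}\|^2\big)-\operatorname{Re}\langle d_{il},x_id_{ij}\rangle.$$

We sum this over the six permutations. The left side vanishes by (18), and the terms $\lambda_i-\lambda_l$ cancel. Since $x_i$ is a contraction, the terms $\operatorname{Re}\langle d_{il},x_id_{ij}\rangle$ add up to at most $2\eta^2$. Also, $\sum_i\|d_{ij}+d_{il}\|^2=3\eta^2$. By the Cauchy–Schwarz inequality,

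$$0\ge2\nu^2-2\sqrt3\,\nu\eta+\eta^2-2\eta^2.$$

Hence

$$\nu\le\tfrac12(\sqrt3+\sqrt5)\,\eta\le2\eta. \tag{19}$$

### C.3 Proof that $\eta\le41\sqrt g$

We use the universal recovery theorem of [17], which was applied to uncertainty relations in [18]. Let $\mathcal D$ be a channel, and let $\sigma$ be a state with $\mathcal D\sigma$ invertible. Then there is a channel $\mathcal M$ with $\mathcal M\mathcal D\sigma=\sigma$ such that every state $\rho'$ supported in the support of $\sigma$ satisfies

$$\big\|\sqrt{\rho'}\sqrt{\mathcal M\mathcal D\rho'}\big\|_1\ge\exp\Big(-\tfrac12\big[D(\rho'\|\sigma)-D(\mathcal D\rho'\|\mathcal D\sigma)\big]\Big). \tag{20}$$

Here relative entropies are in nats.

Let $\rho_+=\rho$, $\rho_-=P_l\rho P_l$ and $\sigma=\frac12(\rho_++\rho_-)$. Let $\mathcal D$ dephase $q$ in the eigenbasis of $P_i$. Then

$$\mathcal D\rho_\pm=\tfrac12(I\otimes\tau\pm P_i\otimes\xi_i),\qquad \sigma_0:=\mathcal D\sigma=\tfrac12I\otimes\tau.$$

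For both $\rho'=\rho_+$ and $\rho'=\rho_-$, the bracket in (20) equals $g_{il}$.

Put $O=\frac12(x_i+x_j)$. This is a Hermitian contraction that anticommutes with $P_l$. Draw a uniform sign $u$, and let $a\in[-1,1]$ be the result of measuring $O$. Let $p$ be the joint law of $(u,a)$ when the measured state is $\rho_u$. Let $\tilde p$ be the joint law when it is $\mathcal M\mathcal D\rho_u$. Measurement does not decrease fidelity, so (20) gives

$$\sum\big(\sqrt p-\sqrt{\tilde p}\big)^2\le2\big(1-e^{-g_{il}/2}\big)\le g_{il}. \tag{21}$$

Consider the statistic $\chi=a(u-a)$, which satisfies $\chi\ge-2$. Under $p$,

$$\mathbb E_p\chi=\langle O\rangle-\langle O^2\rangle,\qquad \mathbb E_p\chi^2=\|(O-O^2)\psi\|^2.$$

Under $\tilde p$, we have $\mathbb E_{\tilde p}a^2=\operatorname{Tr}\sigma O^2=\langle O^2\rangle$, because $\mathcal M\sigma_0=\sigma$. Let $O'=\mathcal M^\dagger(O)$. Kadison's inequality $O'^2\le\mathcal M^\dagger(O^2)$ gives $\operatorname{Tr}\sigma_0O'^2\le\langle O^2\rangle$. Therefore

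$$\mathbb E_{\tilde p}[ua]=\tfrac12\operatorname{Tr}\big[(P_i\otimes\xi_i)O'\big]=\operatorname{Re}\operatorname{Tr}[\sigma_0x_iO']\le\tfrac12\big(\lambda_i+\langle O^2\rangle\big).$$

It follows that

$$\mathbb E_p\chi-\mathbb E_{\tilde p}\chi\ge\langle O\rangle-\tfrac12\langle O^2\rangle-\tfrac12\lambda_i. \tag{22}$$

For an upper bound, write $p-\tilde p=2\sqrt p\,(\sqrt p-\sqrt{\tilde p})-(\sqrt p-\sqrt{\tilde p})^2$. By (21), the Cauchy–Schwarz inequality and $\chi\ge-2$,

$$\mathbb E_p\chi-\mathbb E_{\tilde p}\chi\le2\sqrt{g_{il}}\,\|(O-O^2)\psi\|+2g_{il}. \tag{23}$$

We evaluate the terms in (22) and (23). First,

$$\langle O\rangle=\tfrac12(\lambda_i+\lambda_j),\qquad \langle O^2\rangle=\tfrac12(\lambda_i+\lambda_j)-\tfrac14\|d_{ij}\|^2.$$

Second, $O-O^2=\frac12(x_i-x_i^2)+\frac12(x_j-x_j^2)+\frac14(x_i-x_j)^2$, so

$$2\|(O-O^2)\psi\|\le\|w_i\|+\|w_j\|+\|d_{ij}\|.$$

Now combine (22) and (23), and add the same inequality with $i$ and $j$ exchanged. The result is

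$$\tfrac14\|d_{ij}\|^2\le\big(\sqrt{g_{il}}+\sqrt{g_{jl}}\big)\big(\|w_i\|+\|w_j\|+\|d_{ij}\|\big)+2(g_{il}+g_{jl}).$$

Summing over the three pairs $\{i,j\}$, and using the Cauchy–Schwarz inequality and (19),

$$\tfrac14\eta^2\le2\sqrt g\,(2\nu+\eta)+4g\le10\,\eta\sqrt g+4g.$$

Thus $\eta\le(20+\sqrt{416})\sqrt g\le41\sqrt g$. Since $41^2\ln2<1200$, (17) gives (8). $\blacksquare$

## Appendix D: Proof of Lemma 2 for $\delta=0$

Consider $\mathcal S_{k,m}$, and let $\omega^U=U\rho U^\dagger$. Its law is invariant under every Clifford unitary on the $k+m$ qubits.

Let $L_{r,s}$ be generated by all Pauli operators on $r$ qubits and by the operators $\mathsf Z$ on $s$ other qubits. By (6), $F(r,s):=F(L_{r,s})$ does not depend on which qubits are chosen. For $r+s<k+m$, define the increments

$$\alpha(r,s)=F(r,s+1)-F(r,s),\qquad \beta(r,s)=F(r+1,s)-F(r,s+1).$$

Let $J_1,\dots,J_m$ be the bits of $J$, and put $\gamma_s=1-H(J_{s+1}|J_1\dots J_s\,U)$. For $0\le r<k$ and $0\le s<m$, we claim that

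$$\alpha(r,s)\ge\alpha(r,0),\qquad \beta(r,s)\ge\beta(r,0), \tag{24}$$

$$\alpha(r+1,s)\ge\beta(r,s), \tag{25}$$

$$\beta(r,s)\ge\alpha(r,s)+\frac{\gamma_s}{1200}. \tag{26}$$

*Proof of (24).* By Lemma 1, the increment due to a fixed new generator does not decrease when the base subgroup is enlarged by the $s$ operators $\mathsf Z$.

*Proof of (25).* Let $q$ and $q'$ be two qubits not used by $L_{r,s}$, and put $L=L_{r,s}+\langle\mathsf Z_q\rangle$. The controlled-$\mathsf Z$ gate on $qq'$ fixes $L$ and maps $\mathsf X_q$ to $\mathsf X_q\mathsf Z_{q'}$. By (6) and Lemma 1,

$$\begin{aligned}\beta(r,s)&=F(L+\langle\mathsf X_q\mathsf Z_{q'}\rangle)-F(L)\\&\le F(L+\langle\mathsf X_q,\mathsf Z_{q'}\rangle)-F(L+\langle\mathsf X_q\rangle)=\alpha(r+1,s).\end{aligned}$$

*Proof of (26).* Condition on $U$ and on the outcomes of the $s$ measured qubits. Apply Lemma 3 to a further qubit $q$, with side information consisting of $T$ and the $r$ unmeasured qubits of $L_{r,s}$. Then average.

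By (5), the average of $f_0$ is $F(r+1,s)-F(r,s)=\alpha(r,s)+\beta(r,s)$. By Clifford invariance, each $f_i$ has average $\alpha(r,s)$, and each $1-H(P_i)$ has average $\gamma_s$. Hence (8) becomes $3\gamma_s\le1200\cdot3\big(\beta(r,s)-\alpha(r,s)\big)$, which is (26).

We now combine the three claims. Alternating (25) and (26), and then applying (24), gives for each $r<k$

$$\alpha(k,s)\ge\alpha(r,0)+(k-r)\frac{\gamma_s}{1200},\qquad \alpha(k,s)\ge\beta(r,0)+(k-r-1)\frac{\gamma_s}{1200}.$$

We add these $2k$ inequalities. Since $\sum_{r<k}\big(\alpha(r,0)+\beta(r,0)\big)=F(k,0)$ and $\sum_{r<k}(2k-2r-1)=k^2$,

$$\alpha(k,s)\ge\frac{F(k,0)}{2k}+\frac k{2400}\,\gamma_s. \tag{27}$$

By (5) and the chain rule,

$$F(k,0)=k-H(Y|TU),\qquad \sum_{s<m}\alpha(k,s)=m-H(J|YTU),\qquad \sum_{s<m}\gamma_s=m-H(J|U).$$

Let $k\ge2400$. Summing (27) over $s$, and using $\gamma_s\ge0$, we get

$$m-H(J|YTU)\ge\frac m{2k}\big(k-H(Y|TU)\big)+m-H(J|U).$$

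This is (7) with $\delta=0$. $\blacksquare$

## Appendix E: The Unassisted Capacity of $\mathcal S_{k,m}$

We follow the purity argument of [5]. Take two copies of the input. Let $\Theta$ be the operator that swaps their first $k$ qubits, averaged over conjugation by $U\otimes U$.

By the 2-design property, $\Theta$ is constant on the symmetric and on the antisymmetric subspace. Its two eigenvalues are $(2^m\pm2^k)/(2^{k+m}\pm1)$, and both have modulus at most $2^{-k}+2^{-m}$.

For any input $\rho$ to $n$ uses, the average output purity is

$$\operatorname{Tr}\big[(\rho\otimes\rho)\Theta^{\otimes n}\big]\le(2^{-k}+2^{-m})^n.$$

The average output entropy is therefore at least $-n\log(2^{-k}+2^{-m})$. It follows that the Holevo information of $n$ uses is at most $n\log(1+2^{k-m})$. Hence $C\le\log(1+2^{k-m})$, which equals $1$ when $k=m$. $\blacksquare$
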